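\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\hs}{\widehat{s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\title{A short proof of the convergence of type I Hermite-Pad\'e approximants for Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
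\maketitle

\begin{abstract}
L\'opez Lagomasino and Medina Peralta extended the theorems of Markov and Stieltjes to type I Hermite-Pad\'e approximants of Nikishin systems. We give a short, self-contained proof of their theorem. One determinant identity replaces the inverse measures and the reordering theory of Nikishin systems, and one quadrature estimate replaces convergence in Hausdorff content. We also show by counterexamples that the original statement needs a correction in three boundary situations, and we supply it.
\end{abstract}

\section{Introduction}

Given a closed interval $\Delta\subset\R$, let $\M(\Delta)$ consist of the Borel measures $s$ of constant sign, with all moments finite, whose support is an infinite set with convex hull $\Delta$. The Cauchy transform
\[ \hs(z)=\int\frac{ds(x)}{z-x} \]
is holomorphic and has no zeros in $\C\setminus\Delta$. It has an asymptotic expansion in powers of $1/z$ as $z\to\infty$ non-tangentially to $\R$, and the symbol $\cO$ refers to this limit.

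The diagonal Pad\'e approximants of $\hs$ converge to $\hs$ outside $\Delta$ when $\Delta$ is bounded (Markov \cite{Mar}), and when $\Delta$ is a half line and the moment problem is determinate (Stieltjes \cite{Sti}). We use Carleman's test for determinacy \cite{Car} in the following form. Put $y_\infty(x)=x$, and $y_\xi(x)=1/(x-\xi)$ for $\xi\in\R$. We say that $s$ satisfies \emph{Carleman's condition at $\xi$} if
\[ c_\nu:=\int|y_\xi|^\nu\,d|s|<\infty\quad(\nu\ge1)\qquad\text{and}\qquad\sum_{\nu\ge1}c_\nu^{-1/2\nu}=\infty . \]
The usual condition is the one at $\infty$. The condition is invariant under affine changes of variable, and it holds automatically when $y_\xi$ is bounded on $\Delta$.

Nikishin systems were introduced in \cite{Nik}. As in \cite{FL2,LM}, we allow unbounded and touching intervals.

\begin{definition}
Let $\sigma_j\in\M(\Delta_j)$, $j=1,\ldots,m$. Suppose that $\Delta_j$ and $\Delta_{j+1}$ share at most one point, and that neither $\sigma_j$ nor $\sigma_{j+1}$ has mass there. Put $s_{j,j}=\sigma_j$ and
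\[ ds_{j,k}=\hs_{j+1,k}\,d\sigma_j,\qquad ds_{k,j}=\hs_{k-1,j}\,d\sigma_k,\qquad j<k, \]
and assume that $s_{j,k}\in\M(\Delta_j)$ for $j<k$. Then $(s_{1,1},\ldots,s_{1,m})$ is the \emph{Nikishin system} generated by $(\sigma_1,\ldots,\sigma_m)$.
\end{definition}

We set $\Delta_0=\Delta_{m+1}=\emptyset$. To a vector of polynomials $\ba=(a_0,\ldots,a_m)$ we attach the forms
\[ \A_j=a_j+\sum_{k=j+1}^m a_k\hs_{j+1,k},\qquad j=0,\ldots,m. \]

\begin{definition}\label{def}
Let $\n=(n_1,\ldots,n_m)\in\mathbb{Z}_+^m\setminus\{\mathbf0\}$, $|\n|=n_1+\cdots+n_m$, and $n=\max_kn_k$. Let $w_\n$ be a real polynomial of degree at most $|\n|+n-2$ without zeros on $\Delta_1$. A vector $\ba_\n=(a_{\n,0},\ldots,a_{\n,m})\neq\mathbf0$, with forms $\A_{\n,j}$, is a \emph{type I multi-point Hermite-Pad\'e approximant} if
\begin{itemize}
\item[i)] $\deg a_{\n,0}<n-1$ and $\deg a_{\n,k}<n_k$ for $k=1,\ldots,m$;
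\item[ii)] $\A_{\n,0}/w_\n$ is holomorphic in $\C\setminus\Delta_1$ and is $\cO(z^{-|\n|})$.
\end{itemize}
The \emph{interpolation nodes} are the zeros of $w_\n$, together with $\infty$ counted $|\n|+n-2-\deg w_\n$ times.
\end{definition}

Condition ii) imposes $|\n|+n-2$ real linear equations on $|\n|+n-1$ coefficients. Hence approximants exist, and it suffices to consider real ones.

\begin{theorem}\label{fixed}
Suppose that all $n_k\ge1$, and let $j$ be the last index for which $n_j=\min_kn_k$. Then $\ba_\n$ is unique up to a constant factor, $\deg a_{\n,j}=n_j-1$, and all the zeros of $a_{\n,j}$ lie in $\Delta_m$.
\end{theorem}

This is known \cite{FL2,LM}; we include a new proof because the main theorem depends on it.

\begin{theorem}\label{main}
Let $\Lambda$ be an infinite sequence of distinct multi-indices such that
\begin{equation}\label{diag}
\max_kn_k-\min_kn_k\le C,\qquad \n\in\Lambda,
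\end{equation}
and let $\ba_\n$ be the approximants corresponding to polynomials $w_\n$, $\n\in\Lambda$.
\begin{itemize}
\item If $m\ge2$, assume that $\sigma_m$ satisfies Carleman's condition at each point, if there is any, where the closures of $\Delta_{m-1}$ and $\Delta_m$ in $\overline{\C}$ meet.
\item If $m=1$, assume that $\Delta_1\ne\R$, that $\sigma_1$ satisfies Carleman's condition at $\infty$, and that for some $\delta>0$ the number of nodes in $\{z:\dist(z,\Delta_1)\ge\delta\}\cup\{\infty\}$ tends to infinity.
\end{itemize}
Then, for $k=0,\ldots,m-1$,
\begin{align}
\lim_{\n\in\Lambda}\frac{a_{\n,k}}{a_{\n,m}}&=(-1)^{m-k}\hs_{m,k+1}&&\text{locally uniformly in }\C\setminus\Delta_m,\label{lim1}\\
\lim_{\n\in\Lambda}\frac{\A_{\n,k}}{a_{\n,m}}&=0&&\text{locally uniformly in }\C\setminus(\Delta_{k+1}\cup\Delta_m).\label{lim2}
\end{align}
The zeros of $a_{\n,0},\ldots,a_{\n,m}$ accumulate only on $\Delta_m\cup\{\infty\}$.
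\end{theorem}

This is the main theorem of L\'opez Lagomasino and Medina Peralta \cite[Theorem 1.4]{LM}. Besides \eqref{diag}, they assume that $\Delta_{m-1}$ is ``bounded away'' from $\Delta_m$ or that $\sigma_m$ satisfies Carleman's condition at $\infty$. Theorem \ref{main} contains their statement except in three situations. In each of them that statement is \emph{false} without a further assumption, as Remark \ref{examples} shows.
\begin{enumerate}
\item $\Delta_{m-1}$ and $\Delta_m$ touch. We require Carleman's condition at the contact point. This condition appears for type II approximants in \cite[Section 1.4]{FL2}.
\item $m=1$ and the nodes crowd onto $\Delta_1$. We require that an unbounded number of them stay away.
\item $\Delta_{m-1}$ and $\Delta_m$ are disjoint half lines and Carleman's condition fails. This arises only if ``bounded away'' is read as ``at positive distance''. The later result \cite[Theorem 1.6]{LMS} asks explicitly that $\Delta_{m-1}$ be bounded.
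\end{enumerate}

The proof in \cite{LM} is the only one we know. It eliminates the polynomials one at a time by means of inverse measures, and shows that these measures inherit Carleman's condition. It then obtains convergence in Hausdorff content from a lemma of Bustamante and L\'opez Lagomasino \cite{BL}. To exclude spurious poles it uses a lemma of Gonchar \cite{Gon} and the perfectness and reordering theorems of Fidalgo Prieto and L\'opez Lagomasino \cite{FL1,FL2}, whose proofs are long. For $m=2$, more on the zeros of type I polynomials can be found in \cite{KV,Ko}.

We use none of these results. We keep from \cite{Nik,FL1,LM} the plan of eliminating polynomials while counting sign changes, but we carry it out with minors of the triangular matrix $(\hs_{j+1,k})$. The single identity \eqref{jump} shows both that these minors have no zeros and that the polynomials can be eliminated in \emph{any} order, so no system has to be transformed. (Minors of a different matrix, the Riemann-Hilbert matrix, were used for Nikishin systems in \cite{DL}.) Convergence then follows from a quadrature rule in which all but a bounded number of weights are positive. That idea goes back to Shohat \cite{Sho}, and the scalar multi-point theory to \cite{Lo}. Apart from textbook analysis, we quote only the classical density theorem stated before Lemma \ref{carleman}.

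Section \ref{aux} contains the proof of Theorem \ref{fixed} and two lemmas on a single measure. Section \ref{proofmain} contains the proof of Theorem \ref{main} and the counterexamples. We drop the subscript $\n$ when it is fixed.

\section{Proof of Theorem \ref{fixed} and auxiliary results}\label{aux}

We first derive two standard formulas (compare \cite[Lemma 2.1]{LM} and \cite[Lemma 2.9]{FL2}).

\begin{lemma}\label{remainder}
Let $\ba$ be real, and let $w$ be a real polynomial without zeros on $\Delta_1$. Suppose that $\A_0/w$ is holomorphic in $\C\setminus\Delta_1$ and is $\cO(z^{-N})$, $N\ge1$. Then, for polynomials $h$,
\begin{equation}\label{rem}
\frac{h\A_0}{w}(z)=\int\frac{h\A_1}{w}(x)\,\frac{d\sigma_1(x)}{z-x}\quad(\deg h<N),\qquad\int\frac{h\A_1}{w}\,d\sigma_1=0\quad(\deg h<N-1).
\end{equation}
In particular, $\A_1$ has at least $N-1$ distinct zeros in $\Delta_1\setminus\Delta_2$.
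\end{lemma}

\begin{proof}
With $t_k=ha_k/w$, the two sides of the first formula differ by
\[ t_0(z)+\sum_{k=1}^m\int\frac{t_k(z)-t_k(x)}{z-x}\,ds_{1,k}(x). \]
This is a polynomial divided by $w$. It is holomorphic off $\Delta_1$ and tends to $0$ at $\infty$, so it vanishes. Multiplying by $z$ and letting $z\to\infty$ gives the second formula. If $\A_1$ had fewer than $N-1$ zeros in $\Delta_1\setminus\Delta_2$, the polynomial $h$ with simple zeros at its sign changes would contradict that formula.
\end{proof}

For $j=0,\ldots,m$ consider the row vectors
\[ R_j=(\underbrace{0,\ldots,0}_{j},1,\hs_{j+1,j+1},\ldots,\hs_{j+1,m}), \]
so that $\A_j=R_j\ba$. Let $\bu$ be the column with entries $u_k=(-1)^{m-k}\hs_{m,k+1}$ for $0\le k<m$, and $u_m=1$. For $j\le k$ the measure
\[ d\Pi_{j,k}=\frac{d\sigma_j(x_j)\cdots d\sigma_k(x_k)}{(x_j-x_{j+1})\cdots(x_{k-1}-x_k)} \]
has constant sign. Its first marginal is $s_{j,k}$ and its last is $(-1)^{k-j}s_{k,j}$. Thus $s_{k,j}$ is finite, and it belongs to $\M(\Delta_k)$ because its density with respect to $\sigma_k$ is bounded at infinity. Moreover $u_k=-\int d\Pi_{k+1,m}/(z-x_m)$ for $k<m$. Hence, for $j<m$ and $z\notin\Delta_{j+1}\cup\Delta_m$,
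\begin{equation}\label{inverse}
R_j\bu=\int\Bigg(\frac1{z-x_{j+1}}-\frac1{z-x_m}-\sum_{k=j+1}^{m-1}\frac{x_k-x_{k+1}}{(z-x_{j+1})(z-x_m)}\Bigg)d\Pi_{j+1,m}=0,
\end{equation}
since the sum telescopes.

Call a Nikishin system \emph{smooth} if the $\Delta_j$ are compact, consecutive ones are disjoint, and each $\sigma_j$ has a density $\sigma_j'\in C^\infty(\R)$ that is non-zero exactly on the interior of $\Delta_j$. \emph{In the next three lemmas the system is smooth.} The $R_j$ then extend continuously from the upper half plane to $\R$, and on $\R$ we always mean these boundary values. By the Sokhotski-Plemelj formula,
\begin{equation}\label{plemelj}
\overline{R_{j-1}}=R_{j-1}+2\pi i\,\sigma_j'R_j\quad(1\le j\le m),\qquad\overline{R_m}=R_m\qquad\text{on }\R.
\end{equation}
For columns $\bb_1,\ldots,\bb_r$ of length $m+1$, where $0\le r\le m+1$, define in the closed upper half plane the bracket
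\[ [\bb_1,\ldots,\bb_r]=\det\big(R_{j-1}\bb_l\big)_{j,l=1}^r . \]
The empty bracket is $1$. Inside a bracket, an index $k\in\{0,\ldots,m\}$ stands for the corresponding unit vector, and a set of indices for its unit vectors in increasing order.

\begin{lemma}\label{bracket}
A bracket of $r$ columns of real polynomials is real on $\R\setminus\Delta_r$, so it continues analytically to $\C\setminus\Delta_r$. If $1\le r\le m$, $J$ is a set of $r-1$ indices, and $\bb,\bc$ are columns of real polynomials, then
\begin{equation}\label{jump}
\Imag\Big([J,\bb]\,\overline{[J,\bc]}\Big)=\pi\,\sigma_r'\,[J]\,[J,\bb,\bc]\qquad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
Off $\Delta_r$, \eqref{plemelj} shows that conjugation acts on the rows $R_0,\ldots,R_{r-1}$ by a unitriangular matrix, which leaves the determinant unchanged. This proves the first claim, and also \eqref{jump} off $\Delta_r$. A point of $\Delta_r$ is not in $\Delta_{r-1}$, so there the same is true of the rows $R_0,\ldots,R_{r-2}$. Therefore
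\[ \overline{[J,\bb]}=[J,\bb]+2\pi i\,\sigma_r'\,[J,\bb]^*, \]
where $*$ means that the last row $R_{r-1}$ is replaced by $R_r$. The left side of \eqref{jump} thus equals $\pi\sigma_r'\big([J,\bb][J,\bc]^*-[J,\bc][J,\bb]^*\big)$. By Sylvester's determinant identity, the expression in parentheses is $[J][J,\bb,\bc]$.
\end{proof}

We combine \eqref{jump} with Cauchy's formula. If $F$ is holomorphic in the upper half plane, continuous up to $\R$, real off $\Delta_r$, and $\cO(1/z)$, then
\begin{equation}\label{cauchy}
F(z)=-\frac1\pi\int_{\Delta_r}\frac{\Imag F(x)}{z-x}\,dx .
\end{equation}

\begin{lemma}\label{minors}
Let $K\subset\{0,\ldots,m\}$ have $r$ elements, of which $\gamma(K)$ are $\ge r$. Then $[K]$ has no zeros in the closed upper half plane, and $z^{\gamma(K)}[K]$ has a finite non-zero limit at $\infty$.
\end{lemma}

\begin{proof}
We use induction on the number of pairs $j<k$ with $j\notin K$ and $k\in K$. If there are none, then $K=\{0,\ldots,r-1\}$ and $[K]=1$. Otherwise let $j$ be the least index outside $K$, let $k=\max K$, and put $J=K\setminus\{k\}$. Then $j<r\le k$. The sets $J$, $J\cup\{j\}$ and $K\cup\{j\}$ have fewer such pairs, so the lemma holds for them.

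In the determinant $[K]$, the columns with index $\ge r$ are $\cO(1/z)$ and the others are bounded. Since $\gamma(J\cup\{j\})=\gamma(K)-1$, the function $F=[K]/[J,j]$ is $\cO(1/z)$. By \eqref{jump},
\[ \Imag F=\pi\sigma_r'\,\frac{[J]\,[K,j]}{|[J,j]|^2}, \]
which is non-zero throughout the interior of $\Delta_r$. By \eqref{cauchy}, $F$ is the Cauchy transform of a density of constant sign. So $zF$ has a non-zero limit at $\infty$, and $\Imag F\ne0$ in the upper half plane. At real points outside the interior of $\Delta_r$ the integrand in \eqref{cauchy} has constant sign (the formula persists at the end points by monotone convergence). Hence $F$ has no zeros.
\end{proof}

\begin{lemma}\label{count}
Let $m\ge2$, let $\ba$ be real, and let $\deg a_k<n_k$ with $n_k\ge1$, for $k=1,\ldots,m$.
\begin{itemize}
\item[a)] Suppose that $\A_1\not\equiv0$ has at least $N\ge|\n|-1$ zeros in $\C\setminus\Delta_2$, counting multiplicities. Then $N=|\n|-1$. Moreover, for $j$ as in Theorem \ref{fixed}, $\deg a_j=n_j-1$ and all the zeros of $a_j$ lie in $\Delta_m$.
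\item[b)] Suppose that $\ba$ is an approximant, that \eqref{diag} holds with an integer $C$, and that $n\ge d:=m(C+2)$. Then, for each $k<m$, the function $a_k-a_mu_k$ has at least $2n-d$ distinct zeros in $\Delta_{m-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a set $J$ of $r-1$ indices put
\[ L_J=[J,\ba]=\sum_{k\notin J}a_k[J,k]. \]
This is the form left after eliminating the $a_k$ with $k\in J$. It is holomorphic in $\C\setminus\Delta_r$, and $L_\emptyset=\A_0$, $L_{\{0\}}=\A_1$. Let $r\le m$ and $l\notin J$. Lemma \ref{minors} gives
\begin{equation}\label{growth}
[J,k]/[J,l]=\cO(1)\quad(k\ge l),\qquad[J,k]/[J,l]=\cO(z)\quad(k<l).
\end{equation}

\emph{Elimination step.} Let $v$ be a real polynomial without zeros on $\Delta_r$. Suppose that $F=L_J/(v[J,l])$ is holomorphic in $\C\setminus\Delta_r$ and is $\cO(z^{-\nu-1})$, $\nu\ge0$. By \eqref{jump},
\[ \Imag F=\pm\frac{\pi\sigma_r'\,[J]}{v\,|[J,l]|^2}\,L_{J\cup\{l\}}\qquad\text{on }\Delta_r, \]
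and the fraction has no zeros in the interior of $\Delta_r$. By \eqref{cauchy}, $\Imag F$ is orthogonal to the polynomials of degree $<\nu$. Therefore \emph{$L_{J\cup\{l\}}$ has at least $\nu$ distinct zeros in $\Delta_r$, and it vanishes identically only if $L_J$ does.} These zeros lie outside $\Delta_{r+1}$, so they can serve as the zeros of $v$ in the next step.

a) Start from $J=\{0\}$, with a real polynomial $v$ of degree $\ge N$ formed from zeros of $\A_1$. Adjoin the indices other than $j$ in order of decreasing $n_l$, taking the smaller index first in case of a tie. When $l$ is adjoined, the remaining indices $k$ satisfy $n_k\le n_l$, with strict inequality if $k<l$. By \eqref{growth}, $L_J/[J,l]=\cO(z^{n_l-1})$, so this step loses at most $n_l$ zeros. At the end $L_J=\pm a_j$. Thus $a_j\not\equiv0$ has at least $N-|\n|+n_j$ zeros in $\Delta_m$, whereas $\deg a_j\le n_j-1$.

b) Start from $J=\emptyset$ with $v=w_\n$, and adjoin the $m-1$ indices other than $k$ and $m$, in any order. Since $1/[l]=\cO(z)$, the first step gives $|\n|-2$ zeros. By \eqref{growth}, $L_J/[J,l]=\cO(z^n)$, so each further step loses at most $n+1$. The last form therefore has at least
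\[ |\n|-2-(m-2)(n+1)\ge2n-d \]
zeros in $\Delta_{m-1}$. For the last set $J$ we have $[J,\bu]=0$ by \eqref{inverse}, and $[J,k]=\pm1$. Hence $L_J=[J,\ba-a_m\bu]=\pm(a_k-a_mu_k)$.
\end{proof}

Every Nikishin system is a limit of smooth ones. More precisely, there are smooth systems, marked by a superscript $(i)$, such that for all $j,k$
\begin{equation}\label{smooth}
\Delta_j^{(i)}\subset\Delta_j,\qquad s_{j,k}^{(i)}\to s_{j,k}\quad\text{weakly and with all moments.}
\end{equation}
To see this, first restrict each $\sigma_j$ to compact intervals exhausting $\Delta_j\setminus(\Delta_{j-1}\cup\Delta_{j+1})$, and apply dominated convergence to the measures $\Pi_{j,k}$. Next, approximate each restricted measure weakly by smooth densities on the same interval; the kernel of $\Pi_{j,k}$ is now continuous on a compact set. Finally, take a diagonal sequence. In the same way we can require convergence of the integrals, with respect to the $s_{m,k}^{(i)}$, of countably many given functions that are continuous on $\Delta_m\setminus\Delta_{m-1}$ and $s_{m,k}$-integrable.

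\begin{proof}[Proof of Theorem \ref{fixed}]
Keep the polynomials fixed and replace the system by the smooth systems \eqref{smooth}. Then $\A_1^{(i)}\to\A_1$ locally uniformly in $\C\setminus\Delta_2$. By Hurwitz's theorem, Lemma \ref{count} a) therefore holds for every Nikishin system. Applied to $(\sigma_l,\ldots,\sigma_m)$, it shows that a form $\A_l\not\equiv0$, $l\ge1$, has finitely many zeros in $\C\setminus\Delta_{l+1}$ (for $l=m$ this is trivial).

If $\A_{l-1}\equiv0$, then Lemma \ref{remainder} for $(\sigma_l,\ldots,\sigma_m)$, with $w=1$ and arbitrary $N$, gives infinitely many zeros of $\A_l$, so $\A_l\equiv0$. Consequently an approximant has $\A_1\not\equiv0$: otherwise $a_1=\cdots=a_m=0$, and then $a_0=0$ by \eqref{rem}. By Lemma \ref{remainder}, $\A_1$ has at least $|\n|-1$ zeros in $\Delta_1\setminus\Delta_2$. The claims on $a_j$ are now immediate if $m=1$, and follow from Lemma \ref{count} a) if $m\ge2$. Uniqueness follows, since two independent approximants would have a non-trivial combination with $\deg a_j<n_j-1$.
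\end{proof}

The remaining two lemmas concern a single measure.

\begin{lemma}\label{quadrature}
Let $\rho\in\M(\Delta)$ be positive and let $n>d\ge0$. Let $q\not\equiv0$ be a real polynomial of degree $\le n$, orthogonal with respect to $\rho$ to all polynomials of degree $<n-d$. Put
\[ E(z)=\frac1{q(z)}\int\frac{q(x)\,d\rho(x)}{z-x}. \]
There is a real polynomial $b\not\equiv0$ with $\deg b\le3d$ such that, for every polynomial $P\ge0$ on $\Delta$ with $\deg P<2n-8d$,
\[ |(b^2PE)(z)|\le\frac2{\dist(z,\Delta)}\int b^2P\,d\rho,\qquad z\in\C\setminus\Delta. \]
\end{lemma}

\begin{proof}
Since $q$ is not orthogonal to itself, $\deg q\ge n-d$, and so $E=\cO(z^{-2(n-d)-1})$. Also $E=\widehat\rho-p/q$, where $p(z)=\int\frac{q(z)-q(x)}{z-x}\,d\rho(x)$ is a real polynomial. Let $Y$ be the set of simple zeros of $q$ in $\Delta$. Write $q=f\prod_{y\in Y}(x-y)$ and $\lambda_y=p(y)/q'(y)$. If $f$ divides a polynomial $h$ with $\deg h<2(n-d)$, then
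\begin{equation}\label{quad}
(hE)(z)=\int\frac{h(x)\,d\rho(x)}{z-x}-\sum_{y\in Y}\frac{\lambda_yh(y)}{z-y},\qquad\int h\,d\rho=\sum_{y\in Y}\lambda_yh(y).
\end{equation}
Indeed, the two sides of the first formula differ by a polynomial that tends to $0$ at $\infty$. The second formula holds because $hE=\cO(z^{-2})$.

Put $g=\prod_{\lambda_y>0}(x-y)$ and $b=q/g$, so that $f$ divides $b$. Let $f_1$ have simple zeros at those zeros of $f$ in $\Delta$ whose multiplicity is odd, and hence at least $3$. With a suitable sign, $h=\pm g^2ff_1$ is non-negative on $\Delta$, and $\sum\lambda_yh(y)\le0<\int h\,d\rho$. So \eqref{quad} fails for this $h$, which forces
\[ 2(n-d)\le\deg h\le2(n-\deg b)+\tfrac43\deg b . \]
Thus $\deg b\le3d$. Now take $h=b^2P$ in \eqref{quad}. All the numbers $\lambda_yh(y)$ are non-negative, so $hE$ is the difference of the Cauchy transforms of two non-negative measures on $\Delta$, each of mass $\int h\,d\rho$.
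\end{proof}

We recall a theorem of Carleman and M. Riesz (see \cite[Chapter 2]{Akh}): if the moments of a positive measure on $\R$ satisfy $\sum c_{2\nu}^{-1/2\nu}=\infty$, then the polynomials are dense in its $L^2$ space. Substituting $t=x^2$ and taking even parts, we obtain the same density for a positive measure on $[0,\infty)$ that satisfies Carleman's condition at $\infty$.

\begin{lemma}\label{carleman}
Let $\lambda$ be a finite positive measure on $[0,\infty)$ satisfying Carleman's condition at $\infty$. Let $\varphi\ge0$ be $\lambda$-integrable and bounded by a polynomial on $[1,\infty)$. For each $t_0<0$, the infimum of $\int T^2\varphi\,d\lambda$ over the real polynomials $T$ with $T(t_0)=1$ is zero.
\end{lemma}

\begin{proof}
Let $c_\nu$ be the moments of $\lambda$, and put $\beta_\nu=(1+c_\nu)^{-1/2\nu}$, so that $\sum\beta_\nu=\infty$. The moments of $d\widetilde\lambda=(t-t_0)^2\varphi\,d\lambda$ satisfy $\widetilde c_\nu\le A^2(1+c_{\nu+\alpha})$ for some $A\ge1$ and some integer $\alpha\ge0$. Hence
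\[ \widetilde c_\nu^{\,-1/2\nu}\ge A^{-1}\beta_{\nu+\alpha}^{1+\alpha/\nu}\ge A^{-1}2^{-\alpha}\beta_{\nu+\alpha}\qquad\text{whenever }\beta_{\nu+\alpha}\ge2^{-\nu}. \]
The other $\beta_{\nu+\alpha}$ have a finite sum, so $\widetilde\lambda$ satisfies Carleman's condition. Approximate $1/(t-t_0)$ in $L^2(\widetilde\lambda)$ by a real polynomial $S$, and take $T=1-(t-t_0)S$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We may take $C$ to be an integer, put $d=m(C+2)$, and consider only those $\n$ with $n>d$. The change of variable $x=\alpha x'+\beta$, with each $\sigma_j$ replaced by the image of $\sigma_j/\alpha$, preserves the functions $\hs_{j,k}$ and the hypotheses. So we may assume that $\Delta_m\subset[0,\infty)$, that $1$ is an interior point of $\Delta_m$, and that $\Delta_{m-1}\subset(-\infty,0]$.

Let $\Gamma$ be the closure of $\Delta_{m-1}$ in $\overline\C$ if $m\ge2$, and let $\Gamma=\{z:\dist(z,\Delta_1)\ge\delta\}\cup\{\infty\}$ if $m=1$. Put $\ell_\xi(z)=(z-\xi)/(1-\xi)$ and $\ell_\infty=1$. For $\xi\in\Gamma$,
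\begin{equation}\label{omega}
|\ell_\xi(z)|\le1+\frac{|z-1|}{\dist(1,\Gamma)},\qquad\frac1{|\ell_\xi(x)|}\le\omega(x):=1+\frac{|x-1|}{\dist(x,\Gamma)},\quad x\in\Delta_m\setminus\Gamma.
\end{equation}
Fix $k<m$ and put $\mu=(-1)^{m-k-1}s_{m,k+1}$, so that $\widehat\mu=-u_k$. The density of $|\mu|$ with respect to $|\sigma_m|$ is $1$ if $k=m-1$, and is at most a constant times $1/x$ otherwise. If $\Gamma$ meets $\Delta_m$, it does so at $0$, and then all negative moments of $\sigma_m$ are finite by hypothesis. Hence all powers of $x$ and of $\omega$ are $\mu$-integrable.

\begin{lemma}\label{reduction}
For each $\n$ there is a real polynomial $v$, a product of at most $2n$ factors $\ell_\xi$ that is positive on $\Delta_m\setminus\Gamma$, such that $\mu/v\in\M(\Delta_m)$ and
\begin{equation}\label{scalar}
\int x^\nu a_m\frac{d\mu}{v}=0\quad(0\le\nu<n-d),\qquad(a_k-a_mu_k)(z)=v(z)\int\frac{a_m(x)}{z-x}\,\frac{d\mu(x)}{v(x)}.
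\end{equation}
The number of factors with $\xi\in\Gamma$ tends to infinity along $\Lambda$.
\end{lemma}

\begin{proof}
For $m=1$ take $v=w_\n/w_\n(1)$, the product over the interpolation nodes, and use Lemma \ref{remainder}.

Let $m\ge2$. For a smooth system, form $v$ from $2n-d$ of the zeros given by Lemma \ref{count} b). Then $(a_k+a_m\widehat\mu)/v=\cO(z^{-(n-d+1)})$, and \eqref{scalar} is Lemma \ref{remainder} for the single measure $\mu$.

For a general system, keep $\n$ and $w_\n$ fixed and take the smooth systems \eqref{smooth}. If $0\in\Gamma\cap\Delta_m$, require also that the negative moments of $\mu^{(i)}$ converge. Let $\ba^{(i)}$ be their approximants, with coefficient vectors of norm $1$. The linear equations in Definition \ref{def} involve only moments of the $s_{1,l}$ and values and derivatives of the $\hs_{1,l}$ at the zeros of $w_\n$, and these converge. So a subsequence of $\ba^{(i)}$ tends to an approximant of the given system, which by Theorem \ref{fixed} is a non-zero multiple of $\ba$. Along a further subsequence the $2n-d$ zeros of $v^{(i)}$ converge in $\Gamma$, and so $v^{(i)}\to v$. The integrands in \eqref{scalar} then converge locally uniformly on $\Delta_m\setminus\Gamma$. By \eqref{omega} and the convergence of the moments they are uniformly integrable, so \eqref{scalar} passes to the limit.
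\end{proof}

In particular $a_m\not\equiv0$, since otherwise \eqref{scalar} would give $\ba=\mathbf0$. We next prove a weak form of \eqref{lim1}.

\begin{lemma}\label{weak}
Every subsequence of $\Lambda$ has a further subsequence along which $a_{\n,k}/a_{\n,m}\to u_k$ locally uniformly in $\C\setminus\Delta_m$ minus a finite set.
\end{lemma}

\begin{proof}
Apply Lemma \ref{quadrature} with $\rho=|\mu|/v$ and $q=a_{\n,m}$. Normalize the resulting polynomial $b_\n$ so that its coefficient vector has norm $1$, and put
\[ G_\n=b_\n^2\Big(\frac{a_{\n,k}}{a_{\n,m}}-u_k\Big)=\pm b_\n^2\,vE . \]
Let $v_*$ be a real product of $2\kappa$ of the factors $\ell_\xi$ of $v$ with $\xi\in\Gamma$. Let $Q\ge0$ on $\Delta_m$ be a polynomial of degree $<2\kappa-8d$. The choice $P=Qv/v_*$ gives
\begin{equation}\label{key}
|G_\n(z)Q(z)|\le\frac{2|v_*(z)|}{\dist(z,\Delta_m)}\int\frac{b_\n^2\,Q}{v_*}\,d|\mu| .
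\end{equation}
With $Q=1$ and $\kappa=4d+1$, this and \eqref{omega} show that for large $n$ the $G_\n$ are holomorphic and locally uniformly bounded in $\C\setminus\Delta_m$. Pass to a subsequence along which $b_\n\to b\not\equiv0$ and $G_\n\to G$ locally uniformly. It suffices to prove that $G\equiv0$; the finite set then consists of the zeros of $b$.

Since $\Gamma$ is compact, along a further subsequence there is a point $\xi\in\Gamma$ such that, for each neighborhood of $\xi$, the number of factors $\ell_\eta$ of $v$ with $\eta\in\Gamma$ in that neighborhood tends to infinity. For each fixed $\kappa$ we may therefore choose $v_*\to(\ell_\xi\ell_{\bar\xi})^\kappa$. By dominated convergence, \eqref{key} holds with $G$, $b$ and $(\ell_\xi\ell_{\bar\xi})^\kappa$ in place of $G_\n$, $b_\n$ and $v_*$.

If $\xi\in\C\setminus\Delta_m$, take $Q=1$. Then $G$ vanishes at $\xi$ to order at least $\kappa$ for every large $\kappa$, so $G\equiv0$.

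Otherwise $\xi=\infty$ or $\xi=0$, and in either case $\sigma_m$ satisfies Carleman's condition at $\xi$. Write $y=y_\xi$, which is $x$ or $1/x$, and let $T$ be a real polynomial. For large $\kappa$ take
\[ Q(x)=T(x)^2\quad\text{if }\xi=\infty,\qquad Q(x)=x^{2\kappa-8d-2}\,T(1/x)^2\quad\text{if }\xi=0. \]
The limit of $v_*$ is $1$ or $x^{2\kappa}$, respectively. In both cases we obtain, for $z<0$,
\[ |G(z)|\,T(y(z))^2\le A(z)\int T(y)^2(1+y)^{8d+2}\,d|\mu|, \]
with $A(z)$ independent of $T$. Where $y\ge1$, the density of $|\mu|$ with respect to $|\sigma_m|$ is at most a constant times $y$. So Lemma \ref{carleman} applies to the image of $|\sigma_m|$ under $y$, with $t_0=y(z)$. It gives $G(z)=0$ for all $z<0$, and again $G\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that every subsequence of $\Lambda$ has a further subsequence for which the conclusions hold. Choose one along which Lemma \ref{weak} holds for all $k<m$ and the index $j$ of Theorem \ref{fixed} is constant. The $u_k$ have no zeros in $\C\setminus\Delta_m$, so
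\[ a_{\n,k}/a_{\n,j}\to u_k/u_j,\qquad k=0,\ldots,m, \]
locally uniformly in $\C\setminus\Delta_m$ minus a finite set. By Theorem \ref{fixed} these quotients are holomorphic in $\C\setminus\Delta_m$. The maximum principle then extends the convergence across the finite set. The limits have no zeros, so each compact subset of $\C\setminus\Delta_m$ is eventually free of zeros of all the $a_{\n,k}$. Dividing by the quotient with $k=m$ gives \eqref{lim1}. Finally, $\A_{\n,k}/a_{\n,m}=R_k\ba_\n/a_{\n,m}\to R_k\bu=0$ by \eqref{inverse}, which is \eqref{lim2}.
\end{proof}

\begin{remark}\label{examples}
We show that \eqref{lim1} can fail in each of the three situations listed in the introduction. The tool is an argument of Krein \cite{Kr}. If $W>0$ is continuous on $[1,\infty)$ and $|\log W(y)|\le Ay^{1/3}$, then there is $c>0$ such that
\begin{equation}\label{krein}
\int_1^\infty T^2W\,dy\ge c\,T(-1)^2\qquad\text{for all real polynomials }T.
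\end{equation}
Indeed, the harmonic measure of $\C\setminus[1,\infty)$ at $-1$ has density $\psi(y)=\sqrt2/\big(\pi(y+1)\sqrt{y-1}\big)$. Subharmonicity and Jensen's inequality give
\[ \log T(-1)^2\le\int\psi\log T^2\,dy\le\log\int T^2W\,dy+\int\psi\log(\psi/W)\,dy, \]
and the last integral is finite. We also use $V(y)=\prod_{i\ge1}(1+2^{-i}y)$, for which $V(-1)>0$ and $\log V(y)$ grows like $\log^2y$ as $y\to+\infty$.

Take $m=2$, $\n=(N,N+1)$ and $w_\n=1$. Let $\Delta_2\subset[0,\infty)$, and let $\sigma_1$ consist of masses at a monotone sequence $t_1,t_2,\ldots$ of negative numbers. The form $\A_1$ has finitely many zeros and is orthogonal to the polynomials of degree $<2N$. So its values at the $t_i$ change sign at least $2N$ times. Hence it has distinct zeros $\xi_1,\ldots,\xi_{2N}$, with $\xi_i$ between $t_i$ and $\lim_lt_l$. Put $v=\prod(x-\xi_i)$, so that $\A_1/v=\cO(z^{-N-1})$. By Lemma \ref{remainder} for the single measure $\sigma_2$, the zeros of $a_2$ lie in $\Delta_2$, and \eqref{rem} with $h=a_2$ gives
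\begin{equation}\label{error}
\Big|\frac{a_1(-1)}{a_2(-1)}+\widehat\sigma_2(-1)\Big|=\frac{|v(-1)|}{a_2(-1)^2}\int\frac{a_2(x)^2\,d|\sigma_2|(x)}{(1+x)\,v(x)}.
\end{equation}

\emph{1. Touching intervals.} Let $\sigma_1$ have mass $2^{-i}$ at $t_i=-2^{-i}$, and let $d\sigma_2=e^{-x}dx$ on $[0,\infty)$. Since $|\widehat\sigma_2(t_i)|$ grows linearly in $i$, these measures generate a Nikishin system, and $\sigma_2$ satisfies Carleman's condition at $\infty$. Here $|v(-1)|\ge V(-1)$ and $v(x)\le x^{2N}V(1/x)$ for $x>0$. Restrict the integral in \eqref{error} to $(0,1]$, and put $y=1/x$ and $T(y)=y^Na_2(1/y)$. The error is then at least
\[ \frac{V(-1)}{2e\,T(-1)^2}\int_1^\infty\frac{T(y)^2\,dy}{y^2V(y)}. \]
By \eqref{krein}, this is bounded below by a positive constant independent of $N$.

\emph{2. One measure.} Take $m=1$, $d\sigma_1=e^{-x}dx$ on $[0,\infty)$, $n_1=N+1$, and $w_\n=\prod_{i=1}^{2N}(z+2^{-i})$. The preceding estimate applies to $a_0/a_1+\widehat\sigma_1$, with $v=w_\n$.

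\emph{3. Disjoint half lines.} Let $\sigma_1$ have mass $e^{-2^i}$ at $t_i=-2^i$, and let $d\sigma_2=e^{-x^{1/3}}dx$ on $[1,\infty)$. Now $v(-1)/v(x)\ge V(-1)/V(x)$ for $x\ge1$. By \eqref{krein} with $W(x)=e^{-x^{1/3}}/\big((1+x)V(x)\big)$, the error \eqref{error} is again bounded below.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akh} N.I. Akhiezer. The Classical Moment Problem and Some Related Questions in Analysis. Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BL} J. Bustamante and G. L\'opez Lagomasino. Hermite-Pad\'e approximation for Nikishin systems of analytic functions. Russian Acad. Sci. Sb. Math. 77 (1994), 367--384.

\bibitem{Car} T. Carleman. Les fonctions quasi analytiques. Gauthier-Villars, Paris, 1926.

\bibitem{DL} S. Delvaux and A. L\'opez Garc\'ia. High order three-term recursions, Riemann-Hilbert minors and Nikishin systems on star-like sets. arXiv:1202.4000.

\bibitem{FL1} U. Fidalgo Prieto and G. L\'opez Lagomasino. Nikishin systems are perfect. Constr. Approx. 34 (2011), 297--356.

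\bibitem{FL2} U. Fidalgo Prieto and G. L\'opez Lagomasino. Nikishin systems are perfect. The case of unbounded and touching supports. J. Approx. Theory 163 (2011), 779--811; arXiv:1009.1922.

\bibitem{Gon} A.A. Gonchar. On the convergence of generalized Pad\'e approximants of meromorphic functions. Math. USSR Sb. 27 (1975), 503--514.

\bibitem{Ko} R. Kozhan. Perfectness of partial Christoffel transforms of Nikishin systems. arXiv:2611.01395.

\bibitem{KV} R. Kozhan and M. Vaktn\"as. Zeros of multiple orthogonal polynomials: location and interlacing. arXiv:2503.15122.

\bibitem{Kr} M.G. Krein. On a problem of extrapolation of A.N. Kolmogoroff. Dokl. Akad. Nauk SSSR 46 (1945), 306--309.

\bibitem{Lo} G. L\'opez Lagomasino. Conditions for convergence of multipoint Pad\'e approximants for functions of Stieltjes type. Math. USSR Sb. 35 (1979), 363--376.

\bibitem{LM} G. L\'opez Lagomasino and S. Medina Peralta. On the convergence of type I Hermite-Pad\'e approximants. Adv. Math. 273 (2015), 124--148. Statements and numbering are those of arXiv:1307.0213.

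\bibitem{LMS} G. L\'opez Lagomasino, S. Medina Peralta, and J. Szmigielski. Mixed type Hermite-Pad\'e approximation inspired by the Degasperis-Procesi equation. arXiv:1805.02195.

\bibitem{Mar} A.A. Markov. Deux d\'emonstrations de la convergence de certaines fractions continues. Acta Math. 19 (1895), 93--104.

\bibitem{Nik} E.M. Nikishin. On simultaneous Pad\'e approximants. Math. USSR Sb. 41 (1982), 409--425.

\bibitem{Sho} J. Shohat. On mechanical quadratures, in particular, with positive coefficients. Trans. Amer. Math. Soc. 42 (1937), 461--496.

\bibitem{Sti} T.J. Stieltjes. Recherches sur les fractions continues. Ann. Fac. Sci. Toulouse 8 (1894), J1--J122; 9 (1895), A1--A47.

\end{thebibliography}

\end{document}
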